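\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\JR}{{\rm JR}}

\begin{document}

\title{Julia Robinson numbers and ramification at one odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Castillo, Vidaux and Videla showed that, for certain integers $\nu$, the ring of integers of the field generated by $\sqrt{\nu}$, $\sqrt{\nu+\sqrt{\nu}}$, \dots\ has a finite Julia Robinson number which is either greater than $4$, or equal to $4$ without being a minimum. We give a one-page proof, based on the ramification index of a single odd prime factor of $\nu$. It applies to every positive integer $\nu$ that has such a factor.
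\end{abstract}

MSC 2020: Primary: 11R04, 11R80. Secondary: 11R18, 37P05

Keywords: Julia Robinson number, nested square roots, tame ramification, cyclotomic fields

\section{Introduction}

Let $K$ be a totally real algebraic extension of $\Q$, with ring of integers $\Ocal_K$. Write $0\ll r\ll t$ when all the conjugates of $r$ belong to the open interval $(0,t)$. The set
$$
A(\Ocal_K)=\{t\in\R\cup\{+\infty\}\colon 0\ll r\ll t\textrm{ for infinitely many }r\in\Ocal_K\}
$$
comes from the work of Julia Robinson on decision problems \cite{Rob62}. Its infimum is called the $\JR$ number of $\Ocal_K$. If $t$ belongs to $A(\Ocal_K)$, then so does every larger number. The set is therefore $\{+\infty\}$ or a half-line, which is customarily written without its point $+\infty$.

The purpose of this note is to give a short proof of the two main results of Castillo, Vidaux and Videla in \cite{CVV20}. Here is the first one.

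\begin{theorem}\label{thmFields}
For infinitely many totally real fields $K$, the set $A(\Ocal_K)$ is neither $\{+\infty\}$ nor $[4,+\infty)$.
\end{theorem}

The second one provides the fields. Given an integer $\nu\ge2$, put $x_0=0$ and $x_{n+1}=\sqrt{\nu+x_n}$. The $x_n$ are algebraic integers, and the fields $K_n=\Q(x_n)$ form a tower in which each step has degree at most $2$. Put
$$
K^\nu=\bigcup_{n\ge0}K_n.
$$
This field is totally real (Lemma \ref{lemConj}), and we denote its ring of integers by $\Ocal^\nu$.

\begin{theorem}\label{thmMain}
If $\nu$ has an odd prime factor, then $A(\Ocal^\nu)$ contains $2\nu$ and does not contain $4$. Consequently, either the $\JR$ number of $\Ocal^\nu$ lies strictly between $4$ and $+\infty$, or it equals $4$ and is not a minimum.
\end{theorem}

In \cite[Thm. 1.2]{CVV20}, this alternative is obtained for $\nu=2^{2k}\mu$, where $k\ge1$ and $\mu\ge3$ is an odd integer that is a non-residue modulo each Fermat prime greater than $3$. All these $\nu$ have an odd prime factor. The proof given there excludes Fermat primes by computing the discriminant of $x_n$. It then excludes $\sqrt2$ by counting the quadratic subfields of the Galois closure of $K_n$, with the help of Stoll's theorems on iterated wreath products.

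Vidaux and Videla later extended the alternative to other starting values $x_0\ge0$, and to all $\nu\ge3$ for which the tower is totally real and grows at every step \cite[Thm. 1.3]{VV26}. They deduce it from a description of all the subfields of the tower, which rests on the Galois theory of the quartic extensions $K_{n+2}/K_n$. For non-square $\nu$, their theorem contains the alternative in Theorem \ref{thmMain}, so the contribution of this note is the proof. We compute no discriminant, Galois group or lattice of subfields, and we do not need to know the degree of $K_n$.

Theorem \ref{thmFields} also follows from sharper results about other fields. Gillibert and Ranieri \cite{GR19} realized infinitely many $\JR$ numbers in $(4,+\infty)$. Okazaki \cite{Ok26} recently realized every real number $\ge4$, both as a minimum and not as a minimum, using the density of split primes and a Fekete--Szeg\H{o} theorem with splitting conditions.

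\section{Sketch of proof}

From now on, $p$ is a fixed odd prime factor of $\nu$, and $p^a$ is the exact power of $p$ dividing $\nu$. We let $\zeta_m$ be a root of unity of order $m$, and $\varphi$ be Euler's function.

The numbers $\nu+x_n$ show that $2\nu$ belongs to $A(\Ocal^\nu)$; translates of the $x_n$ are used in this way in \cite{VV15}. To exclude $4$, we start as in \cite{CVV20}: by a theorem of Kronecker, an algebraic integer $r$ with $0\ll r\ll4$ has the form $2+\zeta_m+\zeta_m^{-1}$. It is then enough to bound the degree of such an $r$ in $K^\nu$, which is what the next proposition does.

\begin{proposition}\label{propKey}
If $F$ is a subfield of both $K^\nu$ and some $\Q(\zeta_m)$, then
$$
[F:\Q]\le a(p-1).
$$
\end{proposition}

The reason is as follows. The $p$-adic valuation of $x_n$ is halved at each step, and this forces the ramification index of $p$ in $F$ to be at least $[F:\Q]/a$. But that index is a power of $2$, so inside a cyclotomic field it has to divide $p-1$.

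Neither ingredient is new. The first is the usual Eisenstein-type computation; see \cite{AHPW18} for a general study of ramification in such towers. The second is the bound on tame ramification familiar from proofs of the Kronecker--Weber theorem. In a related spirit, Andrews and Petsche \cite[Section 3]{AP20} use tame ramification to show that certain iterated quadratic extensions are not abelian.

Section \ref{secXn} contains two inductions on $x_n$. We prove Proposition \ref{propKey} in Section \ref{secKey}, and the two theorems in Section \ref{secThms}.

\section{Conjugates and valuation of $x_n$}\label{secXn}

\begin{lemma}\label{lemConj}
For every $n\ge0$, the conjugates of $x_n$ are real and lie in $(-\nu,\nu)$.
\end{lemma}
\begin{proof}
This holds for $x_0=0$. Let $\sigma$ be an embedding of $K^\nu$ in $\C$. If $\sigma(x_n)\in(-\nu,\nu)$, then $\sigma(x_{n+1})^2=\nu+\sigma(x_n)$ lies in $(0,2\nu)\subseteq(0,\nu^2)$, so $\sigma(x_{n+1})\in(-\nu,\nu)$.
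\end{proof}

Fix an extension $v$ of the $p$-adic valuation to the field of all algebraic numbers, with $v(p)=1$.

\begin{lemma}\label{lemVal}
For every $n\ge1$, we have $v(x_n)=a/2^n$.
\end{lemma}
\begin{proof}
We have $2v(x_1)=v(\nu)=a$. If $v(x_n)=a/2^n$, then $v(x_n)<v(\nu)$, so $2v(x_{n+1})=v(\nu+x_n)=v(x_n)$.
\end{proof}

\section{Proof of Proposition \ref{propKey}}\label{secKey}

For a number field $F$, let $e(F)$ be the ramification index over $p$ of the prime of $F$ defined by $v$. In other words, $v(F^\times)=\frac1{e(F)}\Z$. We use two textbook facts; see \cite[Ch. I, (8.2) and (10.3)]{Neu99}.
\begin{enumerate}
\item[(R1)] If $F\subseteq F'$ are number fields, then $e(F')/e(F)$ is a positive integer, at most equal to $[F':F]$.
\item[(R2)] If $p^s$ is the exact power of $p$ dividing $m$, then $e(\Q(\zeta_m))=\varphi(p^s)$. In particular, $e(\Q(\zeta_m))$ divides $p^s(p-1)$.
\end{enumerate}

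\begin{proof}[Proof of Proposition \ref{propKey}]
Being a number field, $F$ lies in $K_n$ for some $n\ge1$. By Lemma \ref{lemVal}, the number $e(K_n)\,a/2^n$ is a positive integer. Together with (R1), this gives
$$
[K_n:\Q]\le2^n\le a\,e(K_n)\le a\,e(F)\,[K_n:F].
$$
Dividing by $[K_n:F]$, we obtain $[F:\Q]\le a\,e(F)$.

By (R1), each step of the tower multiplies $e$ by $1$ or $2$. Hence $e(K_n)$ is a power of $2$, and so is its divisor $e(F)$. Since $F\subseteq\Q(\zeta_m)$, (R1) and (R2) show that $e(F)$ also divides $p^s(p-1)$. As $p$ is odd, $e(F)$ divides $p-1$. Therefore $[F:\Q]\le a(p-1)$.
\end{proof}

\section{Proof of Theorems \ref{thmFields} and \ref{thmMain}}\label{secThms}

Kronecker's theorem \cite{Kr1857} states that an algebraic integer whose conjugates all have absolute value $1$ is a root of unity.

\begin{proof}[Proof of Theorem \ref{thmMain}]
The algebraic integers $\nu+x_n$, for $n\ge1$, are pairwise distinct by Lemma \ref{lemVal}, and they satisfy $0\ll\nu+x_n\ll2\nu$ by Lemma \ref{lemConj}. So $2\nu\in A(\Ocal^\nu)$.

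Now let $r\in\Ocal^\nu$ satisfy $0\ll r\ll4$, and let $\zeta$ be a root of $X^2-(r-2)X+1$. Then $\zeta$ is an algebraic integer. Each of its conjugates is a root of some $X^2-cX+1$ with $c\in(-2,2)$, and thus has absolute value $1$. So $\zeta$ is a root of unity, say of order $m$, and $r=2+\zeta+\zeta^{-1}$. Proposition \ref{propKey}, applied to $F=\Q(r)$, yields
$$
\varphi(m)=[\Q(\zeta):\Q]\le2\,[\Q(r):\Q]\le2a(p-1).
$$
Since $\varphi(m)$ tends to infinity with $m$, there are only finitely many possibilities for $\zeta$, hence for $r$. So $4\notin A(\Ocal^\nu)$.

It follows that no $t\le4$ belongs to $A(\Ocal^\nu)$. The $\JR$ number thus lies in $[4,2\nu]$, and if it equals $4$, it is not a minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFields}]
By Theorem \ref{thmMain}, it suffices to check that the fields $K^{3q}$, for $q>3$ prime, are pairwise distinct. If $K^{3q}=K^{3q'}$ with $q\ne q'$, then $K^{3q}$ contains $\Q(\sqrt{3q},\sqrt{3q'})$, which is a subfield of $\Q(\zeta_{12qq'})$ of degree $4$ over $\Q$. This contradicts Proposition \ref{propKey} with $p=3$ and $a=1$.
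\end{proof}

The bound is small enough to list the elements $r$ in examples. Take $\nu=12$ or $\nu=3$, so that $a(p-1)=2$. As in the last proof, $K^\nu$ cannot have two quadratic subfields, so $\Q(\sqrt3)$ is the only one. Among the $m$ with $\varphi(m)\le4$, the values $5$, $8$ and $10$ would give $\sqrt5$ or $\sqrt2$, and the values $1$ and $2$ give $r=4$ and $r=0$. This leaves $m=3,4,6,12$. Hence the $r\in\Ocal^\nu$ with $0\ll r\ll4$ are exactly
$$
1,\quad 2,\quad 3,\quad 2-\sqrt3\quad\textrm{and}\quad 2+\sqrt3.
$$

Some hypothesis on $\nu$ is necessary in Theorem \ref{thmMain}: for $\nu=2$ we have $x_n=2\cos(\pi/2^{n+1})$, and the numbers $2+x_n$ show that $4\in A(\Ocal^2)$. Finally, like the proofs in \cite{CVV20} and \cite{VV26}, ours does not say which of the two cases of the theorem occurs.

\begin{question}
Is the $\JR$ number of $\Ocal^{12}$ greater than $4$?
\end{question}

\end{document}
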